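# Admissibility is undecidable in multi-agent S5, in KTB and in bi-intuitionistic logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that admissibility of inference rules, without parameters, is $\Pi^0_1$-complete in the epistemic logic $\mathsf{S5}_n$ for $n\ge2$, in $\mathsf{KTB}$, in tense $\mathsf{S4}$ and in bi-intuitionistic logic. Unifiability is decidable in all these logics, so the known reductions through unifiability do not apply. Our proof develops a bridging construction of Banerjee and Khaled into a homotopy of models along which a computation is forced to run. The same construction shows that these logics have nullary unification type without parameters. With a recent theorem of Pawlowski, we extend undecidability to the $n$-agent versions, $n\ge 2$, of all fifteen logics of the modal cube.

## 1. Introduction

A substitution $\sigma$ *unifies* a formula $\Gamma$ in a logic $L$ if $\sigma\Gamma\in L$. A rule $\Gamma/\psi$ is *admissible* if every unifier of $\Gamma$ unifies $\psi$. We allow no parameters: a substitution may replace every variable. We write $L_n$ for the fusion of $n$ copies of $L$, and $L_t$ for the tense extension of $L$.

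### Previous results

Rybakov [12] proved that admissibility is decidable in intuitionistic logic and in many transitive modal logics, including $\mathsf{K4}$, $\mathsf{S4}$ and $\mathsf{S5}$. Chagrov [6] constructed a decidable modal logic with undecidable admissibility. Wolter and Zakharyaschev [13] gave the first standard examples, such as $\mathsf K$ with the universal modality. They pointed out that almost nothing was known about $\mathsf K$ or about multimodal logics; see also the survey [1]. In December 2026, Pawlowski [9] proved that unifiability, and hence admissibility, is undecidable in $\mathsf K$.

Both [13] and [9] work through unifiability, that is, through rules $\Gamma/\bot$. This cannot succeed in $\mathsf{S5}_n$, $\mathsf{KTB}$, $\mathsf{S4}_t$ or bi-intuitionistic logic $\mathsf{BiInt}$. In these logics every variable-free formula is equivalent to $\top$ or $\bot$, so unifiability is decidable. To my knowledge, decidability of admissibility was open for all of them.

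Jeřábek [7] showed that $\mathsf K$ has nullary unification type. The same was shown, using parameters, for $\mathsf{KB}$, $\mathsf{KDB}$ and $\mathsf{KTB}$ by Balbiani and Gencer [2], and for $\mathsf{S5}_2$ by Balbiani, Gencer and Rostamigiv [3].

### New results

**Theorem 1.** Admissibility is $\Pi^0_1$-complete in each of the following logics:

- **(a)** $\mathsf{S5}_n$ and $\mathsf{KB5}_n$ for $n\ge2$; $\mathsf{KB}_n$, $\mathsf{KDB}_n$ and $\mathsf{KTB}_n$ for $n\ge1$; and $\mathsf K_t$, $\mathsf{K4}_t$, $\mathsf{S4}_t$;
- **(b)** $\mathsf{BiInt}$;
- **(c)** $\mathsf K_n$, $\mathsf{KD}_n$ and $\mathsf{KT}_n$ for $n\ge1$; and $L_n$ for $n\ge2$, where $L$ is $\mathsf{K4}$, $\mathsf{KD4}$, $\mathsf{S4}$, $\mathsf{K5}$, $\mathsf{KD5}$, $\mathsf{K45}$ or $\mathsf{KD45}$.

Parts (a) and (b) are the main result and are proved directly from the halting problem. Part (c) uses [9], and its case $\mathsf K$ is Pawlowski's.

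It follows that none of these logics has a recursively enumerable basis of admissible rules. The case $\mathsf{S5}_2$ also shows that fusion does not preserve decidability of admissibility.

**Theorem 2.** Unification without parameters is nullary in $\mathsf{KB}$, in $\mathsf{KDB}_n$ and $\mathsf{KTB}_n$ for $n\ge1$, in $\mathsf{S5}_n$ for $n\ge2$, in $\mathsf{S4}_t$ and in $\mathsf{BiInt}$.

Banerjee and Khaled [4] study the relativized diagonal-free set algebras $\mathsf{Drs}_\alpha$. They show that the equational theory of this class is that of the modal algebras for $\mathsf{S5}_\alpha$, and that it is decidable.

**Corollary 3.** For every $\alpha\ge2$ and every nonempty set $X$, the quasi-equational theory of the free algebra $\mathfrak{Fr}_X\mathsf{Drs}_\alpha$ is undecidable, already for quasi-equations that use only two cylindrifications.

### The idea

To prove that these free algebras have no nontrivial zero-dimensional elements, Banerjee and Khaled join the witnesses of two normal forms by a zigzag. The zigzag is attached so far from the roots that formulas of the given depth cannot see it. Related arguments appear in [2, 7].

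We run such a bridge from every point of a model at once, by taking a product with a zigzag. The far end carries a constant valuation. A unifier of $\Gamma$ must then deform each pattern that it produces into a constant pattern, in small steps that all satisfy $\Gamma$. We choose $\Gamma$ so that deforming an initial Turing tape in this way amounts to a halting computation.

We use the standard Kripke completeness and decidability of the logics above (for background see [5, 11]). Decidability makes non-admissibility recursively enumerable, so only hardness needs proof.

## 2. The bridge

In Sections 2 and 4, $\mathcal K$ is one of the following classes of frames, and $L$ is its logic.

- **Type I.** The frames of $\mathsf{KB}$, $\mathsf{KDB}$ or $\mathsf{KTB}$. We call the single relation both $R_1$ and $R_2$.
- **Type II.** The frames of $\mathsf{KB}_n$, $\mathsf{KDB}_n$, $\mathsf{KTB}_n$, $\mathsf{KB5}_n$ or $\mathsf{S5}_n$, with $n\ge2$. Relations other than $R_1,R_2$ are called *idle*. Recall that $\mathsf{KB5}$ is the logic of symmetric transitive relations.
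- **Type III.** The frames with $R_2=R_1^{-1}$ in which $R_1$ is, respectively, arbitrary, transitive, a preorder or a partial order.

In each case $R_1\cup R_2$ is symmetric. Let $d$ be its graph distance. Put
$$\langle1\rangle\chi=\chi\vee\Diamond_1\chi\vee\Diamond_2\chi .$$
Let $\langle r\rangle$ be the $r$-fold iterate of $\langle 1\rangle$, and let $[r]=\neg\langle r\rangle\neg$. These operators quantify over the ball of radius $r$.

Write $R_1R_2(v)$ for the set of points reached from $v$ by an $R_1$-step followed by an $R_2$-step. Define $R_2R_1(v)$ likewise, and put
$$S(v)=R_1R_2(v)\cup R_2R_1(v).$$

We need two families of frames built from blocks.

- The *cycle* $C_\ell$, for even $\ell\ge8$, has universe $\mathbb Z_\ell$ and blocks $B_t=(t,t+1)$ for $t\in\mathbb Z_\ell$.
- The *zigzag* $P_m$ has universe $\{0,\dots,2m\}$ and blocks $B_t=(2t,2t+1,2t+2)$ for $0\le t<m$.

All relations are reflexive, and idle relations are the identity. The other pairs depend on the type.

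- In type I, any two points in a common block are related.
- In type II, $R_1$ relates the points within each even-numbered block, and $R_2$ those within each odd-numbered block.
- In type III, $R_1$ linearly orders each even-numbered block as listed and each odd-numbered block in reverse. This is a partial order, and $R_2$ is its converse.

These frames belong to $\mathcal K$. In all three types, inspection gives
$$S(c)=\{c-2,c-1,c,c+1,c+2\}\quad\text{in }C_\ell. \tag{1}$$
The middle points of the blocks of $P_m$ have the following property:
$$R_1R_2(s)\subseteq R_1R_2(s\pm1),\qquad R_2R_1(s)\subseteq R_2R_1(s\pm1)\qquad(s\text{ odd}). \tag{2}$$

To check (2), let $B$ be the block of $s$ and let $s'=s\pm1$. In type I, $R_1(s)=B\subseteq R_1(s')$. In type II, suppose that $B$ is an $R_1$-class, the other case being symmetric. Then $R_1(s)=R_1(s')$ and $R_2R_1(s)=B\subseteq R_2R_1(s')$. In type III, $R_1R_2(s)$ consists of the points below or equal to the top of $B$. That top belongs to $R_1(s')$, which gives the first inclusion. The second is dual.

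Call a point *full* if it has both an $R_1$-successor and an $R_2$-successor.

**Lemma 4 (bridge).** Let $M$ be a model on a frame $F\in\mathcal K$, let $k\ge0$, and put $m=2k+1$. There is a model $N$, on a frame in $\mathcal K$ with universe $F\times P_m$, with the following properties.

1. The points $u$ and $(u,0)$ satisfy the same formulas of modal depth at most $k$.
2. Every $(u,2m)$ satisfies the same formulas of depth at most $k$ as a single reflexive point at which all variables are false.
3. If $d(u,u')\le1$, then $d((u,s),(u',s))\le1$. If $u$ is full, then $d((u,s),(u,s+1))\le2$.
4. If all points within distance $1$ of $u$ are full, then one of $S(u,s)$ and $S(u,s+1)$ contains the other.

*Proof.* Start with the direct product: $(u,s)\,R_h\,(u',s')$ iff $uR_hu'$ and $sR_hs'$. Whenever $s>2k$ and $(u,s)$ has no $R_h$-successor, add an $R_h$-loop there. In type III, add the loop to both relations. Both operations preserve the conditions defining $\mathcal K$. Make a variable true at $(u,s)$ iff it is true at $u$ and $s\le2k$.

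One step changes $s$ by at most $2$, and $P_m$ is reflexive. By induction on $j\le k$, the points $u$ and $(u,s)$ therefore agree on formulas of depth $j$ whenever $s\le2(k-j)$. This proves 1.

Every point within $k$ steps of $(u,2m)$ has second coordinate greater than $2k$. It satisfies no variable and has a successor for every relation. This proves 2.

The first part of 3 follows from reflexivity of $P_m$. For the second, choose $h\in\{1,2\}$ with $s\,R_h\,(s+1)$, and choose $u'\in R_h(u)$. Both $(u,s)$ and $(u,s+1)$ are $R_h$-related to $(u',s+1)$.

No $R_1$- or $R_2$-loop is added over a full point. So under the hypothesis of 4 we have $R_1R_2(u,s)=R_1R_2(u)\times R_1R_2(s)$, and likewise for $R_2R_1$. Now apply (2). ∎

## 3. Computation as deformation of words

This section combines Post's observation that deterministic computation can be simulated by symmetric rewriting [10] with a letter-by-letter simulation of the kind used by Wrochna [14].

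Let $\mathcal M$ be a deterministic Turing machine with states $Q$, tape alphabet $\Sigma$, blank $\mathtt b$, initial state $q_0$ and halting state $q_{\rm halt}$. In every other state it has an instruction for each symbol, and each instruction moves the head. We assume that, on the blank tape, $\mathcal M$ never moves left of its initial cell. Every machine can be effectively put in this form without changing whether it halts on the blank tape. Below, "halts" means "halts on the blank tape".

The *basic letters* are the elements of $\Sigma\cup(Q\times\Sigma)\cup\{\triangleright,\triangleleft,f\}$. Put $\iota=(q_0,\mathtt b)$. The *rewriting rules* are the following, with $\beta$ ranging over $\Sigma$:

- $(q,\gamma)\,\beta\to\gamma'\,(q',\beta)$ for each instruction $(q,\gamma)\mapsto(q',\gamma',\text{right})$;
- $\beta\,(q,\gamma)\to(q',\beta)\,\gamma'$ for each instruction $(q,\gamma)\mapsto(q',\gamma',\text{left})$;
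- the *erasing rules*, which rewrite each of $(q_{\rm halt},\gamma)\beta$, $f\beta$, $\beta f$, $\triangleright f$ and $f\triangleleft$ to $ff$.

For each rule $\rho:ab\to a'b'$, add three new letters $\lambda_\rho,\lambda'_\rho,\mu_\rho$. Let $A$ be the resulting alphabet. Let $\sim$ be the least reflexive symmetric relation on $A$ such that, for every rule,
$$a\sim\lambda_\rho\sim\lambda'_\rho\sim a',\qquad b\sim\mu_\rho\sim b'.$$
Let $E\subseteq A^2$ consist of the pairs $(e,e')$ that satisfy the following for every rule $\rho:ab\to a'b'$:

- if $e=\lambda_\rho$, then $e'\in\{b,\mu_\rho\}$;
- if $e=\lambda'_\rho$, then $e'\in\{b',\mu_\rho\}$;
- if $e'=\mu_\rho$, then $e\in\{\lambda_\rho,\lambda'_\rho\}$.

Words are indexed from $0$ and may be infinite. Two words $w,w'$ of the same length are *compatible* if
$$w_i\sim w'_i\qquad\text{and}\qquad\{w_i,w'_i\}\times\{w_{i+1},w'_{i+1}\}\subseteq E$$
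whenever the indices exist. Finite words are *cyclically compatible* if this holds with indices taken modulo the length. The *initial words* are $\triangleright\,\iota\,\mathtt b^r\triangleleft$ for $r\ge0$, and $\triangleright\,\iota\,\mathtt b^\omega$.

**Lemma 5.**

1. If $\mathcal M$ halts, then for some positive multiple $\ell$ of $10$ there is a finite sequence of words from the initial word of length $\ell$ to $f^\ell$ in which consecutive words are cyclically compatible.
2. If $\mathcal M$ does not halt, then no word reached from an initial word by finitely many compatible steps contains $f$.

*Proof.* For part 1, take $\ell$ so large that the head stays in cells $1,\dots,\ell-3$. The rules simulate the computation and then erase the word. Replace each application of $\rho:ab\to a'b'$ by the sequence
$$ab,\quad\lambda_\rho b,\quad\lambda_\rho\mu_\rho,\quad\lambda'_\rho\mu_\rho,\quad\lambda'_\rho b',\quad a'b'.$$
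In each word so obtained, all cyclically consecutive pairs lie in $E$. Each step changes one letter to a $\sim$-related letter. Hence consecutive words are cyclically compatible.

For part 2, call a word of basic letters *safe* if it has the form $\triangleright z\triangleleft$, or $\triangleright z$ with $z$ infinite, where:

- $z$ has exactly one letter from $Q\times\Sigma$, and all its other letters are from $\Sigma$;
- $\mathcal M$ never halts from the configuration $z$, padded with blanks to a two-way infinite tape.

Initial words are safe. Neither side of an erasing rule occurs in a safe word. By determinism, the other rules preserve safety when applied in either direction.

Suppose that $w$ begins with $\triangleright$ and that all its consecutive pairs lie in $E$. Define its *decoding* $\bar w$ as follows. Basic letters are unchanged. For $\rho:ab\to a'b'$, replace $\lambda_\rho$ by $a$ and $\lambda'_\rho$ by $a'$. Replace $\mu_\rho$ by $b$ if it follows $\lambda_\rho$, and by $b'$ if it follows $\lambda'_\rho$. By the definition of $E$,
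$$\text{a letter after }\lambda_\rho\text{ decodes to }b,\quad\text{and a letter after }\lambda'_\rho\text{ decodes to }b'. \tag{3}$$

We show that compatible steps preserve the following property: $w$ begins with $\triangleright$, ends with $\triangleleft$ if it is finite, and has a safe decoding. This suffices, since such a word does not contain $f$. Let $w$ have the property, and let $w'$ be compatible with $w$.

*The end markers persist.* If $w'_0\ne\triangleright$, then $w'_0=\lambda_\rho$ for the rule $\rho:\triangleright f\to ff$. This forces $w_1\in\{f,\mu_\rho\}$, which is impossible because $\bar w$ is safe and $w_0=\triangleright$. If the words are finite and $w'$ does not end with $\triangleleft$, then it ends with $\mu_\rho$ for $\rho:f\triangleleft\to ff$. The penultimate letter of $w$ is then $\lambda_\rho$ or $\lambda'_\rho$. Both decode to $f$, which is again impossible.

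*The decoding stays safe.* Call $i$ a *switch* if $\{w_i,w'_i\}=\{\lambda_\rho,\lambda'_\rho\}$ for some $\rho$. By (3), the two decodings then carry the two sides of $\rho$ at positions $i,i+1$.

Suppose that neither $j$ nor $j-1$ is a switch. We claim that the decodings agree at $j$. If neither $w_j$ nor $w'_j$ is a $\mu$-letter, this follows from the definition of $\sim$. If one of them is $\mu_\rho$, then $w_{j-1}$ and $w'_{j-1}$ both lie in $\{\lambda_\rho,\lambda'_\rho\}$. They are equal because $j-1$ is not a switch, so (3) applies.

Since $\bar w$ is safe, the two positions belonging to any switch include the unique head position. Two switches cannot be adjacent, because a letter after $\lambda_\rho$ or $\lambda'_\rho$ is basic or is $\mu_\rho$. So there is at most one switch. The decodings are therefore equal or differ by one rule application, and the decoding of $w'$ is safe. ∎

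## 4. The reduction

For formulas $\vec z=(z_i)_{i\in\mathbb Z_\ell}$, define the Jankov–Fine style formula
$$\mathrm{Cyc}_\ell(\vec z)=\bigvee_{i\in\mathbb Z_\ell}\Big(z_i\wedge\bigwedge_{j\ne i}\neg z_j\wedge\bigwedge_{h=1,2}\Big(\Box_h\bigvee_{j\in R_h(i)}z_j\ \wedge\bigwedge_{j\in R_h(i)}\Diamond_hz_j\Big)\Big),$$
where $R_h(i)$ is computed in $C_\ell$. A point satisfying this formula is full.

Our rule has variables $x_{c,a}$ and $y_c$, for $c\in\mathbb Z_{10}$ and $a\in A$. The intended meaning of $x_{c,a}$ is that the point is a tape cell with position $c$ modulo $10$ and letter $a$. Put $p_c=\bigvee_{a\in A}x_{c,a}$, and say that a point has *colour* $c$ if it satisfies $p_c$.

Let $\Gamma$ be the conjunction of the following formulas, over all $c\in\mathbb Z_{10}$ and $a,b\in A$:
$$
\begin{array}{lll}
(\Gamma1)&x_{c,a}\to[4]\,\mathrm{Cyc}_{10}(\vec p)&\text{if }a\ne f,\\
(\Gamma2)&x_{c,a}\to[3]\neg x_{c,b}&\text{if }a\not\sim b,\\
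(\Gamma3)&x_{c,a}\to[3]\neg x_{c+1,b}&\text{if }(a,b)\notin E,\\
(\Gamma4)&y_c\to\langle1\rangle\big(x_{c+1,\triangleleft}\vee(x_{c+1,\mathtt b}\wedge y_{c+1})\big).&
\end{array}
$$
Let
$$\psi=\neg\big(x_{0,\triangleright}\wedge\langle1\rangle(x_{1,\iota}\wedge y_1)\big).$$
The rule $\Gamma/\psi$ is computable from $\mathcal M$.

**Proposition 6.** If $\mathcal M$ does not halt, then $\Gamma/\psi$ is admissible in $L$.

*Proof.* Suppose that $\sigma\Gamma\in L$ and that $\sigma\psi$ fails at a point $u_0$ of a model $M$ on a frame in $\mathcal K$. In every model, read each variable $\xi$ of the rule as $\sigma(\xi)$. With this convention, $\Gamma$ holds everywhere in every model on a frame in $\mathcal K$.

The failure of $\psi$ and repeated use of $(\Gamma4)$ give a finite or infinite sequence $u_0,u_1,\dots$ and an initial word $w^0$ of the same length such that
$$d(u_i,u_{i+1})\le1,\qquad u_i\models x_{i,w^0_i}.$$
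Here and below, the first subscript of $x$ is taken modulo $10$. By $(\Gamma1)$, each $u_i$ and all its neighbours are full.

Let $k$ bound the depths of the formulas $\sigma(\xi)$, and let $N$ be the model from Lemma 4. For $s=0,\dots,2m$ we construct words $w^s$, with consecutive words compatible, such that
$$(u_i,s)\models x_{i,w^s_i}\quad\text{for every }i. \tag{4}$$
For $s=0$, this is Lemma 4(1).

Suppose that $w^0,\dots,w^s$ have been constructed and $s<2m$. By Lemma 5(2), $w^s$ does not contain $f$. Fix $i$, and put $v=(u_i,s)$ and $v'=(u_i,s+1)$. By Lemma 4(3), $d(v,v')\le2$. So by $(\Gamma1)$, the formula $\mathrm{Cyc}_{10}(\vec p)$ holds throughout the balls of radius $2$ about $v$ and $v'$.

In particular, $v'$ has a unique colour $c$. By (1), the colours occurring in $S(v)$ are exactly $i-2,\dots,i+2$, and those occurring in $S(v')$ are exactly $c-2,\dots,c+2$. By Lemma 4(4), one of these five-element intervals in $\mathbb Z_{10}$ contains the other. Hence $c\equiv i\pmod{10}$, and we can choose a letter $w^{s+1}_i$ that satisfies (4).

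By Lemma 4(3), the four points $(u_i,s)$, $(u_i,s+1)$, $(u_{i+1},s)$, $(u_{i+1},s+1)$ are pairwise at distance at most $3$. Thus $(\Gamma2)$ and $(\Gamma3)$ show that $w^s$ and $w^{s+1}$ are compatible. This completes the construction.

The word $w^{2m}$ does not contain $f$ either. So $(u_0,2m)$ has the unique colour $0$, while $(u_1,2m)$ has colour $1$. By Lemma 4(2), these two points agree on every $\sigma(\xi)$. This is a contradiction. ∎

**Proposition 7.** If $\mathcal M$ halts, there is a substitution $\sigma$ such that $\sigma\Gamma\in L$ and $\sigma\psi$ is refuted on some $C_\ell$. In type III, each $\sigma(\xi)$ defines an order-convex set in every model on a partial order.

*Proof.* Reverse the sequence from Lemma 5(1) and repeat its first word. This gives words $w^0,\dots,w^T$ of length $\ell$ such that $w^0=w^1=f^\ell$, the word $w^T$ is initial, and $w^t,w^{t'}$ are cyclically compatible whenever $|t-t'|\le1$.

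The substitution will display $w^T$ where a model looks like $C_\ell$ over a large radius. It will run the computation as one approaches a defect.

Take new variables $z_0,\dots,z_{\ell-1}$. In any model on a frame in $\mathcal K$, call $v$ *good* if it satisfies $\mathrm{Cyc}_\ell(\vec z)$. A good point $v$ satisfies exactly one $z_i$, and we write $i(v)$ for that index. The indices of adjacent good points differ by at most $1$ in $\mathbb Z_\ell$.

Let $\delta(v)\in\mathbb N\cup\{\infty\}$ be the distance from $v$ to the set of points that are not good. Put
$$\theta(v)=\min\{\delta(v'):v'=v\text{ or }vR_1v'\},\qquad\tau(v)=\min\{T,\lfloor\theta(v)/5\rfloor\}.$$
We use $\theta$ in place of $\delta$ only to obtain convexity. Since $d$ is symmetric,
$$\delta(v)-1\le\theta(v)\le\delta(v),\qquad\theta(v')\ge\theta(v)-d(v,v')-1 \tag{5}$$
for points $v,v'$ at finite distance. In particular, $d(v,v')\le3$ implies $|\tau(v)-\tau(v')|\le1$.

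Where $\theta(v)=0$, make all variables of the rule false. Where $\theta(v)\ge1$, the point $v$ is good. Writing $i=i(v)\in\{0,\dots,\ell-1\}$, declare that:

- $x_{c,a}$ holds at $v$ iff $i\equiv c\pmod{10}$ and $w^{\tau(v)}_i=a$;
- $y_c$ holds at $v$ iff $i\equiv c\pmod{10}$, $1\le i\le\ell-2$ and $\theta(v)\ge5T+2(\ell-i)$.

For $r\ge1$, the condition $\theta\ge r$ is expressed by
$$[r-1]\mathrm{Cyc}_\ell(\vec z)\wedge\Box_1[r-1]\mathrm{Cyc}_\ell(\vec z).$$
Only finitely many thresholds occur, so these declarations define a substitution $\sigma$. We now verify $\Gamma$.

*Condition $(\Gamma1)$.* If $v$ carries a letter other than $f$, then $\tau(v)\ge2$ and $\theta(v)\ge10$. By (5), every $v'$ within distance $5$ of $v$ has $\theta(v')\ge1$. It is therefore good and has the unique colour $i(v')\bmod10$. Reduction modulo $10$ maps $R_h(i)$ in $C_\ell$ onto $R_h(i\bmod10)$ in $C_{10}$. Hence $\mathrm{Cyc}_{10}(\vec p)$ holds within distance $4$ of $v$.

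*Conditions $(\Gamma2)$ and $(\Gamma3)$.* Suppose that $d(v,v')\le3$, $v\models x_{c,a}$ and $v'\models x_{c+\varepsilon,b}$, where $\varepsilon\in\{0,1\}$. If $a=b=f$, then $a\sim b$ and $(a,b)\in E$. Otherwise one of the two points has $\delta\ge10$, so a shortest path between them consists of good points. Their indices then differ by at most $3$ in $\mathbb Z_\ell$, and by $\varepsilon$ modulo $10$. Thus $i(v')=i(v)+\varepsilon$ in $\mathbb Z_\ell$. The words $w^{\tau(v)}$ and $w^{\tau(v')}$ are cyclically compatible. This gives $a\sim b$ if $\varepsilon=0$, and $(a,b)\in E$ if $\varepsilon=1$.

*Condition $(\Gamma4)$.* Suppose that $v\models y_c$, and put $i=i(v)$. Since $v$ is good, it has a neighbour $v'$ satisfying $z_{i+1}$. By (5), $\theta(v')\ge5T+2(\ell-i-1)$. So $v'$ is good and $\tau(v')=T$. If $i+1=\ell-1$, then $v'\models x_{c+1,\triangleleft}$. Otherwise $v'\models x_{c+1,\mathtt b}\wedge y_{c+1}$.

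Thus $\sigma\Gamma\in L$. On $C_\ell$, make $z_i$ true exactly at $i$. Then $\theta=\infty$ everywhere, and $\sigma\psi$ fails at $0$.

Finally, consider type III with $R_1$ a partial order $\le$. Then $\theta$ and $\tau$ are monotone. Suppose that $v\le v''\le v'$ and that $\sigma(\xi)$ holds at $v$ and $v'$. All three points have $\theta\ge1$, so they are good and $i(v)\le i(v'')\le i(v')$ in the order of $C_\ell$. The outer two indices are comparable and congruent modulo $10$, so all three indices are equal.

If $\xi=y_c$, monotonicity of $\theta$ now shows that $\sigma(\xi)$ holds at $v''$. If $\xi=x_{c,a}$, note that $\tau(v)\le\tau(v'')\le\tau(v')\le\tau(v)+1$. So $\tau(v'')$ equals $\tau(v)$ or $\tau(v')$, and again $\sigma(\xi)$ holds at $v''$. ∎

Propositions 6 and 7 prove **Theorem 1(a)**.

**Proof of Corollary 3.** The arguments above allow any number of idle relations, so they apply to $\mathsf{S5}_\alpha$. The quasi-equation $\Gamma=1\Rightarrow\psi=1$ fails in $\mathfrak{Fr}_X\mathsf{Drs}_\alpha$ iff some substitution using only variables from $X$ unifies $\Gamma$ but not $\psi$. It therefore suffices to make the substitution in Proposition 7 use a single variable $z$.

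On $C_\ell$, make $z$ true exactly at $0,1,2,4$. Then $[1]z$ defines the point $1$, and $z\wedge\neg\langle1\rangle[1]z$ defines the point $4$. Since $\ell\ge10$, every point $i$ is determined by its distances from $1$ and $4$. It is thus defined by a formula $\zeta_i(z)$. Substituting $\zeta_i(z)$ for $z_i$ preserves both the validity of $\sigma\Gamma$ and the refutation of $\sigma\psi$. ∎

## 5. Bi-intuitionistic logic

The theorems of $\mathsf{BiInt}$ are the formulas true in all *persistent models*, that is, partial orders with variables interpreted by upsets [11]. Take $R_1$ to be $\le$ and $R_2$ to be $\ge$. Implication from $\alpha$ to $\beta$ is interpreted as $\Box_1(\neg\alpha\vee\beta)$, and co-implication as $\Diamond_2(\alpha\wedge\neg\beta)$. The symbol $\neg$ always denotes Boolean negation.

**Lemma 8.** For each tense formula $\chi$, one can compute a bi-intuitionistic formula equivalent to $\Box_1\chi$ in all persistent models. In particular, a tense formula that defines an upset in every persistent model is equivalent in these models to a bi-intuitionistic formula.

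*Proof.* We show by induction that every tense formula is equivalent to a Boolean combination of bi-intuitionistic formulas. Such a combination can be written as $\bigwedge_j(\neg\alpha_j\vee\beta_j)$, with $\alpha_j,\beta_j$ bi-intuitionistic. Applying $\Box_1$ gives a conjunction of implications. It can also be written in the form $\bigvee_j(\alpha_j\wedge\neg\beta_j)$, and applying $\Diamond_2$ gives a disjunction of co-implications. This completes the induction and proves the lemma. ∎

**Proof of Theorem 1(b).** Let $\chi^*$ be obtained from $\chi$ by replacing each variable $\xi$ with $\xi^+\wedge\neg\xi^-$, where $\xi^+,\xi^-$ are new variables. Take the type III rule $\Gamma/\psi$. By Lemma 8, we may regard
$$\Box_1\Gamma^*\ /\ \Box_1\psi^* \tag{6}$$
as a bi-intuitionistic rule. We show that it is not admissible iff $\mathcal M$ halts.

Suppose that $\pi$ unifies its premise but not its conclusion. Define $\sigma(\xi)$ by writing $\pi(\xi^+)\wedge\neg\pi(\xi^-)$ as a tense formula and replacing each variable $z$ in it with $\Box_1z$. Then $\sigma\Gamma$ is valid on all partial orders, and $\sigma\psi$ is not. By Proposition 6 for the class of partial orders, $\mathcal M$ halts.

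Conversely, suppose that $\mathcal M$ halts, and take $\sigma$ from Proposition 7. Put
$$\pi(\xi^+)=\Diamond_2\,\sigma(\xi)^*,\qquad\pi(\xi^-)=\Box_1\neg\,\sigma(\xi)^*.$$
These formulas define upsets, so $\pi$ is a bi-intuitionistic substitution by Lemma 8. A convex set is the intersection of its upward and downward closures. Hence $\pi(\xi^+)\wedge\neg\pi(\xi^-)$ is equivalent to $\sigma(\xi)^*$, and $\pi$ unifies the premise of (6).

Each singleton of $C_\ell$ is a difference of two upsets. So the valuation refuting $\sigma\psi$ is realized by the formulas $z_i^+\wedge\neg z_i^-$ in a persistent model. Thus $\pi$ does not unify the conclusion of (6). ∎

## 6. Nullary unification type

A unifier $\sigma$ of $\varphi$ is an *instance* of $\sigma'$ if there is a substitution $\pi$ such that $\sigma(z)$ and $\pi\sigma'(z)$ are equivalent for all variables $z$ of $\varphi$. A set of unifiers is *complete* if every unifier is an instance of one of its members. A logic is *nullary* if some unifiable formula has no minimal complete set of unifiers.

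It suffices to find a unifiable formula each of whose unifiers is a proper instance of another unifier. We lift maps from a cycle to its universal cover, as Marra and Spada [8] did for Łukasiewicz logic. The bridge provides the lift.

**Proof of Theorem 2.** We treat the modal logics first. Let $\varphi$ say that exactly one of the variables $z_c$, $c\in\mathbb Z_8$, holds, and that
$$z_c\to[1](z_{c-1}\vee z_c\vee z_{c+1})\quad\text{for all }c.$$
A constant substitution unifies $\varphi$. Let $\sigma$ be any unifier, and let $k$ bound its depth. In every model, $\sigma$ defines a map $\kappa$ to $\mathbb Z_8$ that changes by at most $1$ along each edge.

*Step 1: lifting.* We find an integer-valued function $h\equiv\kappa\pmod8$ that changes by at most $1$ along each edge. It will have finitely many values, and each level set will be defined by one formula in all models.

Let $M$ be a serial model, and let $N$ be its bridge. By Lemma 4(2), $\kappa(u,2m)$ is independent of $M$ and $u$. Let $h(u,2m)$ be its representative in $\{0,\dots,7\}$. Working downwards, let $h(u,s)$ be the unique integer congruent to $\kappa(u,s)$ that is within $2$ of $h(u,s+1)$. It exists by Lemma 4(3).

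For adjacent $u,u'$, downward induction gives $|h(u,s)-h(u',s)|\le1$. Indeed, the induction hypothesis bounds the absolute value of this difference by $5$, and the difference is congruent to $0$ or $\pm1$ modulo $8$. Put $h(u)=h(u,0)$. By Lemma 4(1), $h\equiv\kappa\pmod8$.

No loops are added in the bridge of a serial model. Hence $(u,s)\models\chi$ iff $u\models\chi^s$, where the translation $\chi\mapsto\chi^s$ commutes with Boolean connectives and satisfies
$$z^s=\begin{cases}z&s\le2k,\\ \bot&s>2k,\end{cases}\qquad(\Diamond_j\chi)^s=\bigvee_{s'\in R_j(s)}\Diamond_j\chi^{s'}.$$
So $h(u)$ is determined by the truth values at $u$ of the finitely many formulas $\sigma(z_c)^s$, as required.

A $\mathsf{KB}$-model is a disjoint union of a serial part and points satisfying $\Box\bot$. At those points, let $h$ be the representative of $\kappa$ in $\{0,\dots,7\}$.

*Step 2: an invariant.* Along a finite path, add up the increments of $\kappa$, each taken in $\{-1,0,1\}$. Let $W(\sigma)$ be the supremum of these sums over all paths in all models. Each sum is a difference of two values of $h$, so $W(\sigma)$ is finite. If $\sigma$ is an instance of a unifier $\sigma'$, then every map that $\sigma$ defines on a frame is also defined by $\sigma'$ under some valuation. Hence $W(\sigma)\le W(\sigma')$.

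*Step 3: a more general unifier.* Let $b$ be an upper bound for $h$, and choose an odd integer $H>b+W(\sigma)$. Take a new variable $t$. Let $d(v,t)$ be the distance from $v$ to the set where $t$ holds, and put
$$h'(v)=\max\{h(v),\,H-d(v,t)\}.$$
This function changes by at most $1$ along each edge. It is definable, since $h$ is bounded below and so only finitely many distances matter. Thus $h'\bmod8$ gives a unifier $\sigma'$. Substituting $\bot$ for $t$ recovers $\sigma$.

On a sufficiently long cycle with $t$ true at one point, $h'$ takes both the value $H$ and a value at most $b$. So $W(\sigma')>W(\sigma)$, and $\sigma'$ is not an instance of $\sigma$. This proves the modal cases.

*The bi-intuitionistic case.* Order $C_8$ as in type III. Let $\chi$ be the Boolean formula saying that, for some $c$, the true variables are exactly the $z_e$ with $e\le c$ in $C_8$. Let $\varphi=\Box_1\chi$. By Lemma 8, unifiers of $\varphi$ correspond to uniformly definable monotone maps $\kappa$ from persistent models to $C_8$.

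Replacing each variable $z$ in the defining formulas by $\Box_1z$ extends $\kappa$ to all models on partial orders. Step 1 then gives the lift $h$. Steps 2 and 3 apply to persistent models, with $t$ true at a maximal point of the cycle, once we check that $h'\bmod8$ is monotone.

Let $g$ be an integer-valued function that changes by at most $1$ along each edge. Then $g\bmod8$ is monotone iff $g(u)=g(v)$ whenever $u\le v$ and $g(u)$ is odd. Equivalently, the set $\{g\ge j\}$ is an upset for odd $j$ and a downset for even $j$.

This last condition holds for $h$. It also holds for $H-d(\cdot,t)$, because $H$ is odd, $t$ is an upset, and taking the neighbourhood of radius $1$ turns upsets into downsets and downsets into upsets. The condition is preserved by maxima, so it holds for $h'$. ∎

## 7. The rest of the modal cube

We use the following result of Pawlowski [9, Lemmas 3.5 and 3.11, and the proof of Lemma 3.4].

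> From a finite monoid presentation and two words, one can compute a unimodal formula $\Phi(x)$ with these properties. If the words are equal in the monoid, then $\Phi(\vartheta)\in\mathsf K$ for some variable-free formula $\vartheta$. Otherwise, there are a frame $(X,\prec)$ and a point of it at which $\Phi$ is false under every valuation.

The word problem for finite monoid presentations is $\Sigma^0_1$-complete [10]. The formula $\Phi$ relies on points without successors, which serial logics lack. We replace them with markers whose existence follows from the failure of the rule's conclusion.

**Proof of Theorem 1(c).** Let $L$ be one of the listed logics. If $n=1$, put $\Diamond_2=\Diamond_1$. The operators $\langle r\rangle$ and $[r]$ are defined as before, and now refer to directed paths. Take new variables $p_0,p_1,p_2$. If $L$ does not contain axiom 5, put
$$\Diamond'\alpha=\Diamond_1\big(\langle1\rangle p_0\wedge\langle1\rangle p_2\wedge\Diamond_2(\langle1\rangle p_0\wedge\langle1\rangle p_1\wedge\alpha)\big).$$
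If it does, put
$$\Diamond'\alpha=\Diamond_1\Diamond_2(\neg p_0\wedge\neg p_1\wedge\alpha).$$
Let $\alpha'$ be obtained from a unimodal formula $\alpha$ by replacing $\Diamond$ with $\Diamond'$, and $\Box$ with its dual. In every model, $\Diamond'$ is the diamond of a binary relation, so $\alpha\in\mathsf K$ implies $\alpha'\in L$. Consider the rule
$$\Phi'\wedge\bigwedge_{i\ne j}(p_i\to[2]\neg p_j)\quad\Big/\quad\neg\bigwedge_{j=0}^{2}\langle5\rangle\big([1]p_j\wedge\Diamond_1\top\wedge\Diamond_2\top\big). \tag{7}$$

*Suppose that the words are equal.* Put
$$\sigma(p_j)=[2]\Big(z_j\wedge\bigwedge_{i\ne j}\neg z_i\Big),\qquad\sigma(x)=\sigma(\vartheta').$$
This unifies the premise of (7). Take three copies of $C_{10}$, of type I if $n=1$ and of type II otherwise. Make the six points numbered $0$ or $1$ pairwise $R_1$-related. The result is an $L$-frame. Make $z_j$ true exactly on copy $j$. The point $5$ of copy $j$ satisfies $[1]\sigma(p_j)$ and is within distance $5$ of each point numbered $0$. So the conclusion fails, and (7) is not admissible.

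*Suppose that the words are not equal.* Take $(X,\prec)$ as in Pawlowski's result. Assume that $\sigma$ unifies the premise of (7) but not its conclusion, and read all variables through $\sigma$. Some model on an $L$-frame has points $m_0,m_1,m_2$ such that $R_1(m_j)$ and $R_2(m_j)$ are nonempty and satisfy $p_j$ throughout.

We extend this model by the points of $X$ and a point $e_{uv}$ for each pair $u\prec v$. Old points receive no new successors, so truth at them is unchanged. Idle relations get a loop at each new point. The valuation at new points is arbitrary.

If $L$ does not contain axiom 5, put
$$
\begin{aligned}
R_1(u)&=\{u\}\cup\{e_{uv}:u\prec v\}\cup R_1(m_0)\cup R_1(m_1),&R_2(u)&=\{u\},\\
R_2(e_{uv})&=\{e_{uv},v\}\cup R_2(m_0)\cup R_2(m_2),&R_1(e_{uv})&=\{e_{uv}\}.
\end{aligned}
$$
For $n=1$, take the union of the two relations. The extension preserves seriality and reflexivity, and also transitivity when $n\ge2$. It is therefore an $L$-frame, and the premise of (7) holds everywhere.

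Each new point has successors satisfying two different $p_j$, so it satisfies no $p_j$ itself. A point satisfying $p_j$ satisfies no $\langle1\rangle p_i$ with $i\ne j$. Hence, among the successors of new points, $\langle1\rangle p_0\wedge\langle1\rangle p_1$ defines $X$, and $\langle1\rangle p_0\wedge\langle1\rangle p_2$ defines the set of points $e_{uv}$. So the $\Diamond'$-successors of $u\in X$ are exactly its $\prec$-successors.

If $L$ contains axiom 5, add two more points $g_{u,0},g_{u,1}$ for each $u\in X$. Let $D_u=\{e_{uv}:u\prec v\}\cup\{g_{u,0},g_{u,1}\}$. Put $R_1(w)=D_u$ for every $w\in\{u\}\cup D_u$, and put
$$R_2(u)=\{u\},\qquad R_2(e_{uv})=\{v\},\qquad R_2(g_{u,j})=R_2(m_j).$$
This preserves seriality, transitivity and the Euclidean property, so the premise again holds everywhere. For $u\in X$,
$$R_1R_2(u)=\{v:u\prec v\}\cup R_2(m_0)\cup R_2(m_1).$$
Thus each $u\in X$ reaches both $p_0$ and $p_1$ in two steps, and so satisfies neither. Again the $\Diamond'$-successors of $u$ are exactly its $\prec$-successors.

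In both cases, $\Phi'$ is evaluated on $X$ as $\Phi$ is evaluated on $(X,\prec)$ under some valuation. It is therefore false at some point, which contradicts the premise. So (7) is admissible. ∎
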